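# Sharp quantum energy inequalities for the sine-Gordon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove state-independent quantum energy inequalities for the massless sine-Gordon model throughout the finite regime $\beta^2<4\pi$. On null lines we find the optimal bound exactly, and it does not depend on the coupling. On timelike worldlines we obtain a bound that has the optimal leading constant and is uniform in the adiabatic limit. The bounds hold for all smooth vector states, Gaussian or not, and for all quasi-free Hadamard states. The main tool is a proof that the perturbation series converges in operator norm.

## 1. Introduction

We use $u=t-x$, $v=t+x$, $ds^2=-du\,dv$ and $d^2x=\frac12du\,dv$, and set the normal-ordering scale to 1. Throughout,
$$0<\beta^2<4\pi,\qquad h=\frac{\beta^2}{8\pi},\qquad \kappa=1-h>\frac12 .$$
The letter $C$ denotes constants that depend only on $\beta$.

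The interaction is $\int g\,\mathcal V\,d^2x$, where $\mathcal V={:}e^{i\beta\phi}{:}+{:}e^{-i\beta\phi}{:}$ and $g\in\mathcal S(\mathbb R^2)$ is real. As in [1], the interacting stress tensor is obtained by Bogoliubov's formula from
$$T_{uu}=(\partial_u\phi)^2,\qquad T_{vv}=(\partial_v\phi)^2,\qquad T_{uv}=-\tfrac{\kappa}{2}\,g\,\mathcal V .$$
We write $t_{\mu\nu}$ for its expectation value in a given state.

Let $z(\tau)=(u(\tau),v(\tau))$, $\tau\in[\tau_0,\tau_1]$, be a smooth future-directed timelike curve parametrised by proper time. Then $\dot u=e^{-\vartheta}$ and $\dot v=e^{\vartheta}$, and $a=\dot\vartheta$ is the proper acceleration. The *diamond* of the curve is
$$O=I\times J,\qquad I=(u(\tau_0),u(\tau_1)),\quad J=(v(\tau_0),v(\tau_1)),\quad |O|:=|I||J| .$$
For real $f\in C_c^\infty((\tau_0,\tau_1))$ put
$$E(f)=\int f^2\,\dot z^\mu\dot z^\nu\, t_{\mu\nu}(z(\tau))\,d\tau,\qquad Q(f)=\frac1{6\pi}\int\Big(\dot f^2+\frac{a^2}{4}f^2\Big)d\tau .$$

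### 1.1 Previous results

For $g=0$ the optimal bounds are $E(f)\ge -Q(f)$ and $\int f^2t_{vv}\,dv\ge-\frac1{12\pi}\int f'^2dv$. They go back to Flanagan [2], and Fewster and Hollands [3] extended them to conformal field theories. For massive integrable models, state-independent inequalities are known when the scattering matrix is constant [4, 5]. For other scattering matrices there are one-particle results [5] and two-particle numerics [6].

For the sine-Gordon model, the best result I know of is that of Fröb and Cadamuro [1]:
$$E(f)\ge-\frac1{4\pi}\int\dot f^2\,d\tau-\frac1{24\pi}\int a^2f^2\,d\tau-K_V-K_H .$$
It has four limitations.

- It covers only quasi-free states whose two-point function is the vacuum one plus a conditionally positive semidefinite kernel $W$. In these states the free energy density is pointwise nonnegative, so squeezed states with negative energy density are excluded.
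- The constants $K_V,K_H$ are built from global norms of $g$. They give no information as $g$ tends to a constant.
- The coefficient $1/4\pi$ is not optimal.
- The estimate for $K_H$ diverges for null curves.

Non-Gaussian states and null lines are posed as open problems in [1].

More recently, Fliss and Rolph [7] derived null inequalities from the quantum null energy condition by physical arguments. Their derivation of the Fewster–Hollands bound assumes a strengthened form of that condition which, as they note, is not established in general.

### 1.2 New results

A *state* means either of the following:

- a unit vector in the domain $\mathcal D$ of smooth vectors defined in Section 2, which contains all polynomials in the smeared fields $\partial\phi$ applied to the vacuum;
- any quasi-free Hadamard state, with no sign or growth condition on its smooth part $W$.

We will show that $t_{\mu\nu}$ is a smooth function in every state.

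**Theorem 1 (null lines).** For every $g$, every $u$ and every real $f\in C_c^\infty(\mathbb R)$,
$$\inf_{\rm states}\int f(v)^2\,t_{vv}(u,v)\,dv=-\frac1{12\pi}\int f'(v)^2\,dv .$$
The same holds with $u$ and $v$ exchanged.

**Theorem 2 (timelike worldlines).** For each $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$ and $\beta$, such that for all $z,f,g$ and all states
$$E(f)\ge-(1+\varepsilon)\,Q(f)-C_\varepsilon M^2\int f^2\,d\tau .\tag{1}$$
Here $M\geq0$ is any number such that
$$\dot u(\tau)^i\,\dot v(\tau)^j\sup_O|\partial_u^i\partial_v^jg|\le M^{2\kappa+i+j}\qquad(0\le i,j\le2,\ \ \tau_0\le\tau\le\tau_1).\tag{2}$$
In particular, if $g$ equals a constant $g_0$ on $O$, one may take $M=|g_0|^{1/(2\kappa)}$.

A finite $M$ always exists, and the coupling need not be small. For constant coupling, $M$ is the mass scale of the model. The bound (1) is then independent of the cutoff, so it passes to any adiabatic limit of the expectation values.

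**Theorem 3 (sharpness).** Put
$$\eta=|O|^\kappa\max_{0\le i,j\le2}|I|^i|J|^j\sup_O|\partial_u^i\partial_v^jg| .$$
There is $C_0$, depending only on $\beta$, such that whenever $C_0\eta\le1$,
$$-(1+C_0\eta)\,Q(f)\le\inf_{\rm states}E(f)\le-(1-C_0\eta)\,Q(f).$$

On an inertial worldline, replace $f$ by $f(\cdot/\lambda)$ and let $\lambda\to0$. Then $\eta\to0$, $Q\propto\lambda^{-1}$ and $\int f^2\propto\lambda$. Hence $1+\varepsilon$ in (1) cannot be replaced by any number below 1.

We also prove that the S-matrix converges in operator norm (Proposition 6). Earlier work proved convergence in expectation values and on suitable vectors [1, 8]. Norm convergence removes the positivity condition on $W$ from the convergence theorem of [1].

We do not treat $\beta^2\ge4\pi$, and we do not determine the best $C_\varepsilon$. As in [1], no vacuum energy is subtracted.

### 1.3 Method

Rehren [9] showed that smeared chiral vertex operators of charge at most 1 are bounded. Constantinescu and Scharf [10] discussed applying such operators to the sine-Gordon model. We observe that the interaction, integrated up to a moving null line, is an operator-valued path of finite $1/\kappa$-variation. The condition $\beta^2<4\pi$ is exactly Young's condition $1/\kappa<2$ for integrating along such a path.

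The null bound then follows from a unitary equivalence. This makes rigorous, for this model, the light-front principle that a potential does not change the algebra on a null surface (see [11]).

For timelike curves, the conservation law reduces the problem to the integral of $\mathcal V$ along the worldline. We write this term as a commutator and absorb it into the positive part of the energy.

## 2. The free field

Let $\mathcal F$ be the Fock space of oscillators with $[j_m,j_n]=m\delta_{m+n,0}$ and $j_n^*=j_{-n}$. Put $\mathcal K=\ell^2(\mathbb Z)\otimes\mathcal F$ and $\alpha=\sqrt{2h}<1$. Let $j_0=\alpha q$ on the sector $q\in\mathbb Z$, let $U$ be the shift $q\mapsto q+1$, and let $L_n=\frac12\sum_m{:}j_{n-m}j_m{:}$.

With $\theta=2\arctan x$, $\theta'=2/(1+x^2)$ and $\sigma=\pm1$, define
$$\Gamma_\alpha(\theta)=\exp\Big(\alpha\sum_{n>0}\frac{j_{-n}}{n}e^{in\theta}\Big)\exp\Big(-\alpha\sum_{n>0}\frac{j_n}{n}e^{-in\theta}\Big),$$
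$$\psi^\sigma(x)=\theta'^{\,h}\,e^{i\sigma\alpha\theta j_0/2}\,U^\sigma e^{i\sigma\alpha\theta j_0/2}\,\Gamma_{\sigma\alpha}(\theta),$$
$$j(x)=\frac{\theta'}{\sqrt{4\pi}}\sum_n j_ne^{-in\theta},\qquad T(x)={:}j(x)^2{:}=\frac{\theta'^2}{2\pi}\sum_nL_ne^{-in\theta}.$$
These are forms on the *finite-energy vectors*, that is, finite sums of eigenvectors of $L_0$. We have $(\psi^+)^*=\psi^-$.

The two-dimensional theory acts on $\mathcal H=\mathcal K\otimes\mathcal K$, with
$$\partial_u\phi=j(u)\otimes1,\qquad\partial_v\phi=1\otimes j(v),\qquad\mathcal V(u,v)=\sum_{\sigma=\pm}\psi^\sigma(u)\otimes\psi^\sigma(v).$$
Its vacuum correlation functions are those of [1] for $W=0$, after removal of the infrared regulator. Put
$$T_u=T\otimes1,\qquad T_v=1\otimes T,\qquad L=L_0\otimes1+1\otimes L_0,\qquad\mathcal D=\bigcap_m D(L^m).$$

We use three standard facts.

**(F1) Wick's formula** [12]. Between finite-energy vectors,
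$$\psi^{\sigma_1}(x_1)\cdots\psi^{\sigma_n}(x_n)=\prod_{k<l}\big(0+i(x_k-x_l)\big)^{2h\sigma_k\sigma_l}\ {:}\psi^{\sigma_1}(x_1)\cdots\psi^{\sigma_n}(x_n){:}\,.$$
The normal product has smooth matrix elements and is symmetric in its factors. For $\alpha=1$ the construction gives a free Fermi field.

**(F2) Generators** [13]. Let $F$ be real and either in $C_c^\infty(\mathbb R)$ or affine. Then $T(F)=\int FT\,dx$ is essentially self-adjoint on the finite-energy vectors, and it maps $D(L_0^{m+1})$ continuously to $D(L_0^m)$. As forms,
$$i[T(F),\psi^\sigma]=F\,\partial_x\psi^\sigma+hF'\psi^\sigma.$$

**(F3) The free inequality** ([2]; [3, Theorem 4.1]). For real $f\in C_c^\infty(\mathbb R)$,
$$\inf\operatorname{spec}T(f^2)=-\frac1{12\pi}\int f'^2dx .$$
It suffices to know this in the sector $q=0$. In any other sector, $j$ is shifted by a smooth function, and near $\operatorname{supp}f$ that shift is implemented by a Weyl operator.

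Let $\varphi_s$ be the flow of the vector field $F$, and set
$$\Lambda^F_s\xi=(\varphi_{-s}')^{\kappa}\,\xi\circ\varphi_{-s},\qquad\delta_F\xi=\partial_s\Lambda_s^F\xi\big|_{s=0}=-F\xi'-\kappa F'\xi .$$

**Lemma 4.** If $\xi\in L^2$ is supported in a bounded interval $I$, then
$$\|\psi^\sigma(\xi)\|\le\sqrt{2\pi}\,|I|^{\kappa-1/2}\|\xi\|_2,\qquad e^{isT(F)}\psi^\sigma(\xi)e^{-isT(F)}=\psi^\sigma(\Lambda_s^F\xi).$$

*Proof.* Boundedness follows from Rehren's comparison with fermions. For $\alpha=1$, the anticommutation relations give
$$\Big\|\int\zeta(\theta)\,\Gamma_1(\theta)\,d\theta\Big\|\le\sqrt{2\pi}\,\|\zeta\|_{L^2(d\theta)}.$$
Let $\alpha^2+\tilde\alpha^2=1$. Rotating the two families of oscillators on $\mathcal F\otimes\mathcal F$ carries $\Gamma_{\sigma\alpha}\otimes\Gamma_{\tilde\alpha}$ unitarily to $\Gamma_1\otimes1$. The vacuum expectation of $\Gamma_{\tilde\alpha}(\theta)$ is 1. Compressing to the vacuum of the second factor therefore gives the same bound for $\Gamma_{\sigma\alpha}$.

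In each sector the zero modes contribute only a phase and the shift. Hence
$$\|\psi^\sigma(\xi)\|^2\le2\pi\int|\xi|^2\,\theta'^{\,2h-1}dx .\tag{3}$$

For $\xi\in C_c^\infty$, (F2) says that $i[T(F),\psi^\sigma(\xi)]$ equals the bounded operator $\psi^\sigma(\delta_F\xi)$ as a form on a core, and hence on $D(T(F))$. So $e^{-isT(F)}\psi^\sigma(\Lambda_s^F\xi)e^{isT(F)}$ has zero weak derivative in $s$. This proves covariance, which extends to $L^2$ by (3).

If $I=[-1,1]$, then $\theta'\ge1$ on $I$, and (3) gives the bound $\sqrt{2\pi}\|\xi\|_2$. Covariance under translations and dilations supplies the factor $(|I|/2)^{\kappa-1/2}$ for general $I$. ∎

The kernel in (F1) is locally integrable. Indeed, on bounded sets Cauchy's determinant formula gives
$$\prod_{k<l}|x_k-x_l|^{2h\sigma_k\sigma_l}\le c\sum_{\pi}\prod_{\{k,l\}\in\pi}|x_k-x_l|^{-2h},\tag{4}$$
where $\pi$ runs over collections of disjoint pairs, and $2h<1$. If the total charge is nonzero, first add compensating charges at fixed distant points.

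The estimate (4) also holds for complex $x_k$. By dominated convergence, the boundary value in (F1) is therefore the locally integrable function itself. By approximation and Lemma 4, matrix elements of $\psi^{\sigma_1}(\xi_1)\cdots\psi^{\sigma_n}(\xi_n)$ are the absolutely convergent integrals of (F1) for all bounded, compactly supported $\xi_k$.

## 3. Norm convergence of the S-matrix

### 3.1 A space of couplings

An *atom* is a real function $\xi(u)\zeta(v)$ with $\xi\in L^2(I)$ and $\zeta\in L^2(J)$, for bounded intervals $I,J$. Its *weight* is
$$(|I||J|)^{\kappa-1/2}\|\xi\|_2\|\zeta\|_2.$$
By Hölder's inequality the weight dominates the $L^{1/\kappa}$ norm.

Let $\mathcal X\subset L^{1/\kappa}(\mathbb R^2)$ be the Banach space of sums of atoms with summable weights. The norm $\|k\|$ is the infimum of the total weight over all decompositions of $k$. The following properties are checked on atoms.

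- Finite sums of bounded atoms are dense.
- Translations act isometrically and strongly continuously.
- Multiplication by the indicator of a rectangle is a contraction, and is strongly continuous in the endpoints. Here a *rectangle* is a product of a $u$-interval and a $v$-interval, possibly unbounded.
- The maps $\Lambda_s^F$, acting in either variable, are bounded.

From now on $\Lambda_s^F,\delta_F$ act in the variable $v$, and $\bar\Lambda^G_s,\bar\delta_G$ are the corresponding maps in $u$. The functions $F,G$ are real and in $C_c^\infty(\mathbb R)$.

Finite-energy matrix elements of $\mathcal V(u,v)$ are bounded by a multiple of $(1+u^2)^{-h}(1+v^2)^{-h}$. They thus lie in $L^{1/h}$, the dual of $L^{1/\kappa}$. So $\mathcal V(k)=\int k\,\mathcal V\,d^2x$ is a well-defined form for $k\in\mathcal X$. By Lemma 4 it is a bounded self-adjoint operator, with $\|\mathcal V(k)\|\le2\pi\|k\|$.

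**Lemma 5.** Let $O=I\times J$ be a bounded rectangle. Let $D$ be $O$ itself, or one of the two parts into which the graph of an increasing homeomorphism $\gamma:\bar I\to\bar J$ cuts $O$. For real $m\in C^\infty(\bar O)$, $\xi\in L^2(I)$ and $\zeta\in L^2(J)$,
$$\|1_D\,m\,\xi(u)\zeta(v)\|\le C\,|O|^{\kappa-1/2}\,\|\xi\|_2\|\zeta\|_2\max_{0\le i,j\le1}|I|^i|J|^j\sup_O|\partial_u^i\partial_v^jm| .$$

*Proof.* First let $m=1$. The case $D=O$ is immediate.

Up to a null set, $D=\{v>\gamma(u)\}$ is the disjoint union of the rectangles $I'_-\times\gamma(I'_+)$. Here $I'$ runs over the dyadic subintervals of $I$, and $I'_-,I'_+$ are its left and right halves. By Cauchy–Schwarz, the atoms from generation $n$ have total weight at most
$$(2^{-n}|O|)^{\kappa-1/2}\|\xi\|_2\|\zeta\|_2.$$
This is summable because $\kappa>1/2$. The other part of $O$ follows by subtraction.

For general $m$, let $(u_0,v_0)$ be the lower corner of $O$. On $O$,
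$$m=m(u_0,v_0)+\int_I\partial_um(s,v_0)1_{u>s}\,ds+\int_J\partial_vm(u_0,r)1_{v>r}\,dr+\iint_O\partial_u\partial_vm(s,r)1_{u>s}1_{v>r}\,ds\,dr .$$
Each indicator acts as a contraction on $\mathcal X$, which gives the claim. ∎

Summing over unit squares shows that the real Schwartz functions embed continuously in $\mathcal X$.

### 3.2 The series

We use the following result of Young and Lyons [14].

> Let $1\le p<2$. Let $X$ be a continuous path on a compact interval, with values in a unital Banach algebra and finite $p$-variation $|X|_p=\sup(\sum_l\|\Delta_lX\|^p)^{1/p}$, the supremum being over partitions. As the mesh tends to zero, the sums $\sum_{l_1>\dots>l_n}\Delta_{l_1}X\cdots\Delta_{l_n}X$ converge in norm. The limit $X^{(n)}$ is a continuous homogeneous polynomial of degree $n$ in $X$, and $\|X^{(n)}\|\le(c_p|X|_p)^n/(n!)^{1/p}$. The inverse of $\sum_{n\ge0}X^{(n)}$ is the same series for the reversed path.

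A *past set* will mean a finite union of rectangles that is stable under decreasing $u$ or $v$.

**Proposition 6.** The terms of the time-ordered exponential $S(k)=\mathcal T e^{i\mathcal V(k)}=\sum_nS_n(k)$ extend continuously to all $k\in\mathcal X$, and
$$\|S_n(k)\|\le\frac{(C\|k\|)^n}{(n!)^{\kappa}} .\tag{5}$$
The map $S:\mathcal X\to B(\mathcal H)$ is smooth in norm and takes unitary values. For every past set $N$,
$$S(k)=S(k1_{N^c})\,S(k1_N).\tag{6}$$
Moreover,
$$e^{isT_v(F)}S(k)e^{-isT_v(F)}=S(\Lambda_s^Fk),\tag{7}$$
and likewise for $T_u(G)$.

*Proof.* Put $p=1/\kappa<2$ and $X(s)=i\mathcal V(k1_{u<s})$ for $s\in[-\infty,\infty]$. If $k$ is an atom, Lemma 4 gives
$$\|X(s')-X(s)\|^p\le C\big(|J|^{\kappa-1/2}\|\zeta\|_2\big)^p\ \big|I\cap[s,s']\big|^{1-p/2}\Big(\int_s^{s'}\xi^2\Big)^{p/2}.$$
Sum over a partition and apply Hölder's inequality. This shows that $|X|_p$ is at most $C$ times the weight. Hence for every $k\in\mathcal X$ the path is continuous and $|X|_p\le C\|k\|$.

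Define $S_n(k)=X^{(n)}$. Then (5) holds, so the power series $S$ has infinite radius of convergence and is smooth. Since $X^*=-X$, the adjoint $S(k)^*$ is the series for the reversed path. Thus $S(k)$ is unitary.

To identify $S_n$, let $k$ be a finite sum of bounded atoms. By (4) and dominated convergence, finite-energy matrix elements of the Riemann sums converge to those of
$$i^n\int_{u_1>\dots>u_n}\mathcal V(x_1)\cdots\mathcal V(x_n)\prod_lk(x_l)\,d^2x_l .$$
By (F1), each pair of points contributes a factor $(0+i\Delta u)^{\pm2h}(0+i\Delta v)^{\pm2h}$. For spacelike separation this equals $|\Delta u\,\Delta v|^{\pm2h}$, whichever point comes first.

Therefore all orderings that put the later point of each timelike pair on the left give the same kernel. Ordering by $u$, by $v$ and by $t$ are three such orderings. So $S_n(k)$ is the usual time-ordered integral, and the construction is symmetric in $u$ and $v$.

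Another such ordering puts the points of $N^c$ to the left of those of $N$, and orders each group by $u$. Applying the same limit to products of Riemann sums then gives (6). Equation (7) follows by applying Lemma 4 to the Riemann sums. Both identities extend to $\mathcal X$ by density. ∎

For $g,k,l\in\mathcal X$, define Bogoliubov's interacting field and its derivative in the coupling:
$$\mathcal V_g(k)=-iS(g)^*\,\partial_sS(g+sk)\big|_{s=0},\qquad R_g(k;l)=\partial_s\mathcal V_{g+sl}(k)\big|_{s=0}.$$
These operators are bounded and self-adjoint. By (5) and polarisation,
$$\|\mathcal V_g(k)\|\le C\|k\|,\qquad\|R_g(k;l)\|\le C\|k\|\,\|l\|\qquad\text{if }\|g\|\le1.\tag{8}$$
For a past set $N$, (6) gives
$$\mathcal V_g(k)=\begin{cases}\mathcal V_{g1_N}(k)&\text{if }k=k1_N,\\ S(g1_N)^*\,\mathcal V_{g1_{N^c}}(k)\,S(g1_N)&\text{if }k=k1_{N^c}.\end{cases}\tag{9}$$
Equation (7) gives
$$e^{isT_v(F)}\,\mathcal V_g(k)\,e^{-isT_v(F)}=\mathcal V_{\Lambda_s^Fg}(\Lambda_s^Fk),\tag{10}$$
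and likewise for $T_u(G)$.

## 4. The stress tensor and the null inequality

Until Section 7, states are unit vectors $\Psi\in\mathcal D$. We write $\langle A\rangle_\Psi=\langle\Psi,A\Psi\rangle$. The coupling $g$ is again a Schwartz function.

We use the following standard fact. If $K$ is self-adjoint, $A$ is bounded and $s\mapsto e^{isK}Ae^{-isK}$ is norm differentiable, then $A$ and $A^*$ preserve $D(K)$, and the derivative at $s=0$ is $i[K,A]$.

Let $N$ be a past set that is invariant under the flow of $F(v)\partial_v$. Then $\Lambda^F_s(g1_N)=1_N\Lambda^F_sg$ is smooth in $s$ with values in $\mathcal X$. Differentiating (7) and using (9) gives the identity of self-adjoint operators
$$S(g1_N)^*\,T_v(F)\,S(g1_N)=T_v(F)+\mathcal V_g(1_N\,\delta_Fg).\tag{11}$$

### 4.1 The stress tensor of [1]

In [1], the time-ordered product of $(\partial_v\phi)^2(z)$ with vertex operators at points $x_l$ is given by Wick's formula with contractions $\partial_vH^F(z,x_l)$. Here $H^F$ is the time-ordered version of
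$$H^+=\frac i{4\pi}\ln\big[(0+i\Delta u)(0+i\Delta v)\big].$$
The only renormalisation concerns the square of a contraction. After the finite redefinition made in [1, Section 2], it reads
$$\big[(\partial_vH^F)^2\big]^{\rm ren}=-\frac i{4\pi}\partial_v^2H^F .$$

Now $H^F(z,x)$ equals $H^+(z,x)$ for $u_z>u_x$, and $H^+(x,z)$ for $u_z<u_x$. This case distinction commutes with $\partial_v$. Also $(\partial_vH^+)^2=-\frac i{4\pi}\partial_v^2H^+$ holds without renormalisation. So the prescription of [1] is Wick's formula for the operator product ordered by $u$.

Write $g_{<u}$ and $g_{>u}$ for the parts of $g$ before and after the null line at $u$. We have just seen that
$$\mathcal T\big[(\partial_v\phi)^2(u,v)\,e^{i\mathcal V(g)}\big]=S(g_{>u})\,T_v(v)\,S(g_{<u}).$$
Bogoliubov's formula multiplies this on the left by $S(g)^{-1}$. By (6) and (11), the interacting component smeared along the null line is
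$$T^g_{vv}(u;F)=S(g_{<u})^*\,T_v(F)\,S(g_{<u})=T_v(F)+\mathcal V_g\big((\delta_Fg)_{<u}\big).\tag{12}$$
The component $T^g_{uu}$ is given by the mirror formula, and $T^g_{uv}=-\frac\kappa2g\,\mathcal V_g$.

### 4.2 Smoothness

**Lemma 7.** For $\Psi\in\mathcal D$ there are smooth functions $w$ and $t_{vv}$ such that
$$\langle\mathcal V_g(k)\rangle_\Psi=\int k\,w\,d^2x,\qquad\langle T^g_{vv}(u;F)\rangle_\Psi=\int F(v)\,t_{vv}(u,v)\,dv$$
for all compactly supported $k\in\mathcal X$ and all $u,F$. They satisfy
$$\partial_ut_{vv}=\tfrac12\big(\kappa\,\partial_v(gw)-w\,\partial_vg\big).\tag{13}$$
The mirror statements hold for $t_{uu}$.

*Proof.* Fix a bounded open rectangle $I\times J$. Choose $G_0,F_0\in C_c^\infty$ equal to 1 near $\bar I,\bar J$ respectively. For $y\in\mathbb R^2$ put
$$U_y=e^{iy_1T_u(G_0)+iy_2T_v(F_0)},\qquad g_y=\bar\Lambda^{G_0}_{-y_1}\Lambda^{F_0}_{-y_2}g,\qquad\mathcal N=1+T_u(G_0)^2+T_v(F_0)^2 .$$
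For $k\in C_c^\infty(I\times J)$ and small $y$, the flows act on $k$ by translation. So (10) gives
$$\langle\mathcal V_g(k(\cdot-y))\rangle_\Psi=\langle U_y^*\Psi,\mathcal V_{g_y}(k)\,U_y^*\Psi\rangle .$$
The map $y\mapsto g_y$ is smooth into $\mathcal S$. Differentiating at $y=0$ gives, for every multi-index $r$,
$$|\langle\mathcal V_g(\partial^rk)\rangle_\Psi|\le c_r(g)\,\|k\|\,\|\mathcal N^{|r|}\Psi\|^2 .\tag{14}$$
By Lemma 5, $\|k\|\le c\|k\|_{C^2}$. Thus all derivatives of the distribution $k\mapsto\langle\mathcal V_g(k)\rangle_\Psi$ have order at most 2, and it is a smooth function $w$. Mollification converges in $\mathcal X\subset L^{1/\kappa}$, so the formula extends to compactly supported $k\in\mathcal X$.

Next fix $u_0$ and $m\in\{g,\partial_vg\}$. The same argument with $y_1=0$ applies to the distribution $\zeta\mapsto\langle\mathcal V_g(m_{<u_0}\zeta(v))\rangle_\Psi$. The only change is that $m$ is also transported by the flow, smoothly in $\mathcal S$. So this distribution is smooth.

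The free term $\langle T_v(v)\rangle_\Psi$ is smooth because $\langle 1\otimes L_n\rangle_\Psi$ decreases rapidly in $n$. By (12), $t_{vv}(u_0,\cdot)$ is therefore smooth. For any other $u$, (12) gives
$$\langle T^g_{vv}(u;F)-T^g_{vv}(u_0;F)\rangle_\Psi=\frac12\int_{u_0}^u du'\int dv\,\big(-F\partial_vg-\kappa F'g\big)\,w .$$
Integration by parts in $v$ gives joint smoothness and (13). ∎

Where $g$ is constant, (13) is the conservation law $\partial_ut_{vv}+\partial_vt_{uv}=0$. This recovers the factor $1-\beta^2/8\pi$ in the stress tensor of [1].

**Proof of Theorem 1 for vector states.** By (12), $T^g_{vv}(u;f^2)$ is unitarily equivalent to $T_v(f^2)$. By (F3), the bottom of its spectrum is $-\frac1{12\pi}\int f'^2$. Also by (12), it differs from $T_v(f^2)$ by a bounded operator, so $\mathcal D$ is a core for it. The infimum over unit vectors in $\mathcal D$ is therefore the bottom of the spectrum. ∎

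## 5. Short timelike segments

We prove Theorem 3 for vector states, assuming $f\ne0$.

Write $I=(u_0,u_1)$ and $J=(v_0,v_1)$. The worldline is the graph $v=\gamma(u)$ of an increasing diffeomorphism. It cuts $O$ into
$$D=\{v>\gamma(u)\}\quad\text{and}\quad D'=\{v<\gamma(u)\}.$$
Define $f_+\in C_c^\infty(J)$ and $f_-\in C_c^\infty(I)$ by
$$f_+(v(\tau))=f(\tau)e^{\vartheta/2},\qquad f_-(u(\tau))=f(\tau)e^{-\vartheta/2},$$
and put $F=f_+^2$, $G=f_-^2$. On the worldline, $(G,F)=f^2(\dot u,\dot v)$. A change of variables gives
$$Q_\pm:=\frac1{12\pi}\|f_\pm'\|_2^2=\frac1{12\pi}\int\Big(\dot f\pm\frac a2f\Big)^2d\tau,\qquad Q_++Q_-=Q(f)=:Q .$$

By (F3), the operators $K_+=T_v(F)+Q_+$ and $K_-=T_u(G)+Q_-$ are nonnegative, with spectra starting at 0. They act on different tensor factors. Hence $K=K_++K_-$ is self-adjoint on $D(K_+)\cap D(K_-)$, has $\mathcal D$ as a core, and satisfies $\inf\operatorname{spec}K=0$.

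**Step 1: norm estimates.** Since $\|f_+\|_\infty\le|J|^{1/2}\|f_+'\|_2$, we have
$$\|F'\|_2\le C|J|^{1/2}Q,\qquad\|F\|_2\le C|J|^{3/2}Q,$$
and similarly for $G$. For $Y\in\{O,D,D'\}$, Lemma 5 now gives
$$\|g1_Y\|\le C\eta,\qquad\|1_Y\delta_Fg\|+\|1_Y\bar\delta_Gg\|\le C\eta\,Q .\tag{15}$$
Put $g_O=g1_O$. We take $C_0$ so large that $C_0\eta\le1$ implies $\eta\le1$ and $\|g_O\|\le1$. Then (8) applies to $g_O$.

**Step 2: removing the coupling outside $O$.** Let $P=\{u<u_1,\ v<v_1\}$ and $N=P\setminus O$. Both are past sets. Put
$$Z=S(g1_N),\qquad\Phi=Z\Psi .$$
Apply (9) first with $P$ and then with $N$. For $k\in\mathcal X$ vanishing outside $O$ this gives $\mathcal V_g(k)=Z^*\mathcal V_{g_O}(k)Z$, so
$$\int k\,w\,d^2x=\langle\mathcal V_{g_O}(k)\rangle_\Phi .\tag{16}$$

The set $N$ is invariant under the flows of $F\partial_v$ and $G\partial_u$. Also $1_N\delta_Fg=(\delta_Fg)_{<u_0}$ almost everywhere, because $F$ is supported in $J$. By (11) and (12),
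$$Z^*T_v(F)Z=T^g_{vv}(u_0;F),\tag{17}$$
and the mirror identity holds for $G$. In particular, $Z$ maps $D(K)$ onto itself and $Z^*KZ-K$ is bounded. Therefore $\Phi\in D(K)$, the domain $\mathcal D$ is a core for $Z^*KZ$, and
$$\inf_{\Psi\in\mathcal D,\ \|\Psi\|=1}\langle K\rangle_{Z\Psi}=0 .\tag{18}$$

**Step 3: energy balance.** Put
$$b=\int f^2\,(gw)(z(\tau))\,d\tau .$$
Integrate (13) in $u$ from $u_0$ to the worldline and use (17). Then integrate by parts in $v$, noting that $F\,du=f^2d\tau$ on the worldline:
$$\begin{aligned}\int f^2\dot v^2\,t_{vv}\,d\tau&=\int F(v)\,t_{vv}(\gamma^{-1}(v),v)\,dv\\&=\langle T_v(F)\rangle_\Phi+\frac12\iint_DF\,\big(\kappa\,\partial_v(gw)-w\,\partial_vg\big)\,du\,dv\\&=\langle T_v(F)\rangle_\Phi+\int_Dw\,\delta_Fg\,d^2x-\frac\kappa2\,b .\end{aligned}$$
The mirror identity holds for $t_{uu}$, with $G$ and $D'$. The mixed component contributes $2\dot u\dot v\,t_{uv}=-\kappa gw$. Adding the three contributions gives
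$$E(f)+Q=\langle K\rangle_\Phi+\int w\,\big(1_D\delta_Fg+1_{D'}\bar\delta_Gg\big)\,d^2x-2\kappa b .$$
By (16), (8) and (15),
$$\big|E(f)+Q-\langle K\rangle_\Phi\big|\le C\eta\,Q+2|b| .\tag{19}$$

**Step 4: the worldline term is a commutator.** Let
$$A=\mathcal V_{g_O}(g1_D),\qquad\text{so that}\quad\|A\|\le C\eta .$$
The flow $\varphi_s$ of $F\partial_v$ preserves $O$. Apply (16) to $k=\Lambda_s^F(g1_D)$. Change variables on the left and use (10) on the right:
$$\int_Dg(u,v)\,\varphi_s'(v)^h\,w(u,\varphi_s(v))\,d^2x=\big\langle e^{-isK_+}\Phi,\ \mathcal V_{1_O\Lambda^F_{-s}g}(g1_D)\,e^{-isK_+}\Phi\big\rangle .$$
Both sides are differentiable at $s=0$, since $w$ is smooth and $\Phi\in D(K_+)$. The derivative of the left side is
$$\int_Dg\,(F\partial_vw+hF'w)\,d^2x=\int_Dw\,\delta_Fg\,d^2x-\frac b2 .$$
The derivative of the right side is
$$-2\operatorname{Im}\langle K_+\Phi,A\Phi\rangle-\langle R_{g_O}(g1_D;1_O\delta_Fg)\rangle_\Phi .$$
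Using (16), (8) and (15) again, we obtain
$$|b|\le4\,|\langle K_+\Phi,A\Phi\rangle|+C\eta\,Q .\tag{20}$$

**Step 5: a form bound.** The operator $K$ generates the flow of $G\partial_u+F\partial_v$. This vector field is tangent to the worldline, so its flow preserves $D$ as well as $O$. With $g_s=\bar\Lambda_s^G\Lambda_s^Fg$, equation (10) gives
$$e^{isK}Ae^{-isK}=\mathcal V_{g_s1_O}(g_s1_D).$$
By Lemma 5 and Proposition 6, the right side is norm differentiable in $s$. So $A$ preserves $D(K)$. With $l=\delta_Fg+\bar\delta_Gg$ we find
$$i[K,A]=\mathcal V_{g_O}(l1_D)+R_{g_O}(g1_D;l1_O),\qquad\|[K,A]\|\le C\eta\,Q .$$

Let $B=K+Q$, so that $B\ge Q>0$. Then $BAB^{-1}=A+[K,A]B^{-1}$ has norm at most $C\eta$. Interpolating between this bound and $\|A\|\le C\eta$ by the three-lines theorem gives
$$\|B^{1/2}AB^{-1/2}\|\le C\eta.$$
Since $0\le K_+\le B$, Cauchy–Schwarz yields
$$|\langle K_+\Phi,A\Phi\rangle|\le\|B^{1/2}\Phi\|\,\|B^{1/2}A\Phi\|\le C\eta\,\big(\langle K\rangle_\Phi+Q\big).\tag{21}$$

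**Conclusion.** Combine (19), (20) and (21), and enlarge $C_0$ if necessary:
$$\big|E(f)+Q-\langle K\rangle_\Phi\big|\le C_0\eta\,\big(\langle K\rangle_\Phi+Q\big).\tag{22}$$
Since $K\ge0$ and $C_0\eta\le1$, this gives $E(f)\ge-(1+C_0\eta)Q$. Together with (18), it also gives $\inf E(f)\le-(1-C_0\eta)Q$. ∎

*Remark.* If $C_0\eta<1$, then (22) shows that $E(f)$ extends to a closed form on the form domain of $Z^*KZ$. It thus defines a self-adjoint operator, and Theorem 3 locates the bottom of its spectrum.

## 6. Arbitrary timelike segments

We prove Theorem 2 for vector states by the IMS localisation argument familiar from Schrödinger operators. If $M=0$, then $\eta=0$ and Theorem 3 applies directly. So let $M>0$.

Choose a real $\chi\in C_c^\infty((-1,1))$ with $\sum_{n\in\mathbb Z}\chi(s-n)^2=1$, and let $c_\chi=\sup_s\sum_n\chi'(s-n)^2$. For parameters $\nu,r\in(0,1]$ put
$$\ell=\frac{r\,e^{-2/\nu}}{2M},\qquad s(\tau)=\int_{\tau_0}^\tau\sqrt{\ell^{-2}+\nu^2a^2}\;d\tau',\qquad f_n(\tau)=f(\tau)\,\chi(s(\tau)-n).$$
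Only finitely many $f_n$ are nonzero. Since $\sum f_n^2=f^2$, we have $E(f)=\sum E(f_n)$.

The cross terms in $\sum\dot f_n^2$ cancel, so $\sum\dot f_n^2\le\dot f^2+c_\chi\dot s^2f^2$. Hence
$$\sum_nQ(f_n)\le(1+4c_\chi\nu^2)\,Q(f)+\frac{c_\chi}{6\pi\ell^2}\int f^2d\tau .\tag{23}$$

The function $f_n$ is compactly supported in the interval $\{\tau\in(\tau_0,\tau_1):|s(\tau)-n|<1\}$. This interval has length at most $2\ell$, and $\vartheta$ varies on it by at most $2/\nu$. Let $I_n\times J_n\subset O$ be the diamond of this piece of the curve, and let $\tau_*$ be any point of the interval. Then
$$|I_n|\le\frac rM\,\dot u(\tau_*),\qquad|J_n|\le\frac rM\,\dot v(\tau_*).$$
By (2) and $\dot u\dot v=1$, the parameter $\eta$ of this piece is at most $r^{2\kappa}$.

If $C_0r^{2\kappa}\le1$, Theorem 3 and (23) give
$$E(f)\ge-(1+C_0r^{2\kappa})\Big[(1+4c_\chi\nu^2)\,Q(f)+\frac{2c_\chi e^{4/\nu}}{3\pi r^2}\,M^2\int f^2d\tau\Big].$$
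Choose $r$ and $\nu$ so small that also $(1+C_0r^{2\kappa})(1+4c_\chi\nu^2)\le1+\varepsilon$. They depend only on $\varepsilon$ and $\beta$. This proves (1). ∎

*Remark (Schwartz weights).* On a complete worldline, let $f$ be a Schwartz function for which the integral $E(f)$ converges absolutely. Apply (1) to each $f\,\chi(\cdot-n)$, with its own $M$, and sum over $n$. The resulting state-independent bound is finite, for example, whenever $\dot u$, $\dot v$ and $a$ grow at most polynomially.

## 7. Quasi-free Hadamard states

Let $\omega$ be a quasi-free Hadamard state. This means that the two-point function $\omega_2$ of the pair of currents $(\partial_u\phi,\partial_v\phi)$ is positive, and differs from the vacuum one $\omega_2^0$ by a smooth real symmetric kernel. As in [1], products of Wick squares and vertex operators are evaluated by Wick's theorem, and non-neutral products have expectation zero.

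**Lemma 8.** For each bounded rectangle $O=I\times J$ there is a density matrix $\varrho$ on $\mathcal H$ that agrees with $\omega$ on all such products localised in $O$, and satisfies $\operatorname{Tr}\varrho L^m<\infty$ for every $m$.

*Proof.* Regard test functions for the two currents as pairs $\xi$ of functions on the circle, via $x\mapsto\theta$. Choose real smooth $\chi_1,\chi_2$ on the circle such that $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ near $\bar I\cup\bar J$, and $\chi_1=0$ near $\theta=\pi$. Put
$$\tilde\omega_2(\xi,\zeta)=\omega_2(\chi_1\xi,\chi_1\zeta)+\omega_2^0(\chi_2\xi,\chi_2\zeta).$$
This is positive and agrees with $\omega_2$ in $O$.

The vacuum kernel is a constant multiple of $\sin^{-2}\frac{\theta_1-\theta_2-i0}{2}$, and
$$1-\sum_l\chi_l(\theta_1)\chi_l(\theta_2)=\frac12\sum_l\big(\chi_l(\theta_1)-\chi_l(\theta_2)\big)^2 .$$
Hence $\tilde\omega_2-\omega_2^0$ is a smooth real symmetric kernel on the whole circle.

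Now replace each test function $\xi$ by $\xi-\int\xi\,d\lambda$, where $\lambda$ is a smooth probability measure supported away from $\bar I\cup\bar J$. Since $\omega_2^0$ annihilates constants, this preserves all the properties above. The new two-point function also annihilates constants. It therefore defines a quasi-free state of the oscillators $j_n$, $n\ne0$, whose normal-ordered covariances decrease rapidly in the mode numbers.

Let $\varrho_n$ be the density matrix of its restriction to the first $n$ modes, with the remaining modes in the vacuum and both charges zero. By Wick's theorem and the rapid decrease, $\sup_n\operatorname{Tr}\varrho_nL^m<\infty$ for each $m$. Since $L$ has compact resolvent, a subsequence converges in trace norm. The limit $\varrho$ represents the quasi-free state and has finite moments of $L$.

In a neutral product of vertex operators in $O$, the total exponent is an integral of the currents over $I$ and $J$. Wick's theorem therefore gives the same values for $\varrho$ and $\omega$. Non-neutral products vanish in both. ∎

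Write $\varrho=\sum_lp_l|\Psi_l\rangle\langle\Psi_l|$ with $p_l>0$. Then $\Psi_l\in\mathcal D$ and $\sum_lp_l\|L^m\Psi_l\|^2<\infty$ for all $m$.

Suppose first that $g$ has compact support. Take $O$ to contain $\operatorname{supp}g$ and the region of observation. Term by term, the Bogoliubov series in $\omega$ equals the series in $\varrho$, which converges by (5) and (12). Its sum is
$$t^\omega_{\mu\nu}=\sum_lp_l\,t^{\Psi_l}_{\mu\nu}.$$
By the proof of Lemma 7 and (F2), this sum converges locally uniformly with all derivatives. The estimates (14) also hold order by order, with constants that are summable by (5). So the series may be restricted to a worldline term by term. Every lower bound proved for vector states thus holds for $\omega$.

For Schwartz $g$, choose compactly supported $g_n\to g$ in $\mathcal S$, equal to $g$ on the region of observation. Since $S$ is smooth, the estimates in the proof of Lemma 7 hold for the difference of the fields with couplings $g_n$ and $g_{n'}$, with constants tending to zero. The state enters these estimates only through the moments $\omega(\mathcal N^m)$, which are local and independent of $n$.

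Hence the expectation values for $g_n$ converge locally uniformly with all derivatives, both order by order and after summation. The limit is the expectation value for $g$. For the states of [1] it agrees with their termwise integrals, by dominated convergence. The lower bounds depend only on $g$ in the region of observation, so they pass to the limit.

The upper bounds on the infima were already obtained with vector states. This completes the proofs of Theorems 1, 2 and 3. ∎
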